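\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{theorem}[lemma]{THEOREM}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{REMARK}
\newtheorem{example}[lemma]{EXAMPLE}

\newcommand{\real}{\mathbb R}
\newcommand{\nat}{\mathbb N}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\und}{\quad\mbox{ and }\quad}

\title{Nearly hyperharmonic functions\\ and sums of hitting probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a Hunt process whose excessive functions form a balayage space.
Hansen and Netuka proved that every Borel measurable nearly hyperharmonic
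function $u\ge0$ is the infimum of its excessive majorants, and that this
infimum commutes with integration against finite measures.

We give a short proof of their theorem in its full form. It has two steps:

1. If $u$ is bounded, an explicit finite recursion produces a positive linear
combination of hitting probabilities which lies between $u$ and $u+\delta$.
Replacing the sets to be hit by open neighborhoods makes it excessive.

2. If $u$ is unbounded, the same recursion splits off a series of bounded nearly
hyperharmonic functions, and the rest is controlled by one excessive function.

The only substantial results quoted are Hunt's theorem on hitting probabilities
and Choquet's capacitability theorem.
\end{abstract}

\section{Main result}\label{sec-main}

Throughout, $\mathfrak X=(\Omega,\mathfrak M,\mathfrak M_t,X_t,\theta_t,P^x)$ is a
Hunt process in the sense of \cite{BG} whose state space $X$ is locally compact and
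second countable. We write $\B$ for the Borel sets of $X$, $\B^+(X)$ for the Borel
functions $X\to[0,\infty]$, and $\M(X)$ for the positive Radon measures on $X$.
Functions are extended by $0$ to the cemetery $\Delta$, and $X_\infty:=\Delta$.
With $P_tf(x):=E^x(f\circ X_t)$, the cone of excessive functions is
\[
   \E:=\{w\in\B^+(X)\colon \sup\nolimits_{t>0}P_tw=w\}.
\]
Our hypotheses are those of Hansen and Netuka \cite{HN}:
\begin{itemize}
\item[(C)] Each member of $\E$ is a supremum of continuous real members of $\E$.
\item[(S)] If $x\ne y$ and $\gamma>0$, then $w(x)\ne\gamma w(y)$ for some $w\in\E$.
\item[(T)] Some quotient of two strictly positive continuous real members of $\E$
vanishes at infinity.
\end{itemize}

Put $D_A:=\inf\{t\ge0\colon X_t\in A\}$ for $A\subset X$. A function
$u\colon X\to[0,\infty]$, measurable or not, is \emph{nearly hyperharmonic} if
\begin{equation}\label{def-nearly}
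   \int^\ast u\circ X_{D_{X\setminus V}}\,dP^x\le u(x)
\end{equation}
whenever $V$ is open and relatively compact and $x\in V$. We denote the set of these
functions by $\N$. The following is \cite[Theorem 1.1]{HN}.

\begin{theorem}\label{main}
For $u\in\B^+(X)$, each of the following properties implies the other two:
\begin{itemize}
\item[\rm(1)] $u\in\N$.
\item[\rm(2)] $u=\inf\{w\in\E\colon w\ge u\}$.
\item[\rm(3)] If $\mu\in\M(X)$, and if $\mu(A)+\int_{X\setminus A}w_0\,d\mu<\infty$
for some $A\in\B$ and some $w_0\in\E$ with $w_0\ge u$, then
\[
   \int u\,d\mu=\inf\Bigl\{\int w\,d\mu\colon w\in\E,\ w\ge u\Bigr\}.
\]
\end{itemize}
Moreover, if $\vp\in\B^+(X)$, then $R_\vp:=\inf\{w\in\E\colon w\ge\vp\}$ is the least
majorant of $\vp$ in $\N$.
\end{theorem}

Results of this type, stated for \emph{strongly supermedian} functions, go back to
Mertens \cite{mertens}; see also Feyel \cite{feyel} and Beznea and Boboc
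\cite{BB-feyel,BB-book}. The simplest earlier proof known to us is the one in
\cite{HN}. It studies the set where $u$ exceeds its lower semicontinuous
regularization, reduces to the case where the process visits this set only finitely
often, and sums the jumps of $u$ over the successive visits. A second argument, based
on the structure of semipolar sets, gives (3). Both parts rely on the theory developed
in \cite{HN-jensen}.

The proof below differs in three respects.
\begin{itemize}
\item It approximates $u$ by sums of hitting probabilities instead of analyzing its
discontinuities. The fine topology, thin and semipolar sets, and successive hitting
times do not occur.
\item Statements (2) and (3) and the assertion on $R_\vp$ all come from one formula
(Theorem \ref{formula}), and infinite values need no separate finiteness property.
\item Nothing proved in \cite{HN} or \cite{HN-jensen} is assumed. The inequality
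(\ref{def-nearly}) is exploited once, in Lemma \ref{domination}.
\end{itemize}

The idea of representing an excessive function as a mixture of reduced functions on
nested sets, by means of a one-parameter family of obstacles, is due to Mokobodzki
\cite{moko}; see also Meyer \cite{meyer}. Closely related representations by expected
suprema were obtained by El Karoui and F\"ollmer \cite{EF} and by F\"ollmer and Knispel
\cite{FK}. Proposition \ref{recursion} may be regarded as a discrete, approximate
version of these representations which is valid for Borel obstacles. Likewise,
Lemma \ref{splitting}(b) is a version of Mokobodzki's Riesz decomposition by means of
reduced functions. None of these results is used.

Section \ref{sec-prelim} collects the classical facts and proves a domination
principle. Bounded functions are treated in Section \ref{sec-special} and arbitrary
ones in Section \ref{sec-general}. Theorem \ref{main} is deduced in
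Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-prelim}

The cone $\E$ contains the constants in $[0,\infty]$ and is closed under finite minima
and countable sums. Its members are lower semicontinuous by (C), and $\E\subset\N$ by
optional sampling. It is immediate from (\ref{def-nearly}) that $\N$ is a convex cone
which is closed under infima and increasing limits, and hence under lower limits of
sequences. So every numerical function $f$ on $X$ has a least majorant $N_f$ in $\N$, and
\begin{equation}\label{N-increasing}
   f_m\uparrow f\quad\mbox{ implies }\quad N_{f_m}\uparrow N_f,
\end{equation}
because $\sup_mN_{f_m}$ is a majorant of $f$ in $\N$.

We call $v\in\B^+(X)$ \emph{supermedian} if $P_tv\le v$ for all $t>0$. In that case
$P_tv$ increases, as $t\downarrow0$, to an excessive function $\tilde v\le v$. The map
$v\mapsto\tilde v$ is increasing, additive and positively homogeneous.

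For $A\in\B$, the hitting probability of $A$ is
\[
   e_A(x):=P^x[D_A<\infty],\qquad x\in X.
\]
We quote two classical theorems. The first applies because (C), (S) and (T) make
$(X,\E)$ a balayage space \cite[II.4.9]{BH}.

\medskip\noindent
\textbf{Hunt's theorem} (see \cite[VI.3.14]{BH}).
\emph{If $A\in\B$, then $D_A$ is a stopping time, $e_A$ is Borel measurable, and}
\begin{equation}\label{hunt}
   e_A=\inf\{w\in\E\colon w\ge1\mbox{ on }A\}.
\end{equation}

\noindent
\textbf{Choquet's theorem} (see \cite[Section I.10]{BG}).
\emph{Let $c$ be an increasing real function on the compact subsets of $X$ such that
$c(K\cup L)+c(K\cap L)\le c(K)+c(L)$ for all $K,L$. Put
$c_\ast(A):=\sup\{c(K)\colon K\subset A\mbox{ compact}\}$. If the equality
\[
   c_\ast(A)=\inf\{c_\ast(G)\colon G\supset A\mbox{ open}\}
\]
holds for compact sets $A$, then it holds for all $A\in\B$.}

\medskip
By (\ref{hunt}), $e_A\in\N$. By the Markov property,
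$P_te_A(x)=P^x[X_s\in A\mbox{ for some }s\ge t]$. Thus $e_A$ is supermedian and
$\tilde e_A(x)=P^x[X_s\in A\mbox{ for some }s>0]$. Since paths start at $x$ and are
right continuous, it follows that
\begin{equation}\label{e-tilde}
   \tilde e_A=e_A\ \mbox{ on }X\setminus A,\und
   e_G=\tilde e_G\in\E\ \mbox{ for every open set }G.
\end{equation}

The next lemma is well known (cf.\ \cite[VI.1.9]{BH}). We include its derivation for
completeness.

\begin{lemma}\label{capacity}
Let $\mu\in\M(X)$ be finite and $A\in\B$. Then
\[
   \sup_{K\subset A\ {\rm compact}}\int e_K\,d\mu=\int e_A\,d\mu
   =\inf_{G\supset A\ {\rm open}}\int e_G\,d\mu.
\]
\end{lemma}

\begin{proof}
The set function $c(B):=\int e_B\,d\mu$, $B\in\B$, is increasing. It is strongly
subadditive, since a path meets $K\cup L$ only if it meets $K$ or $L$, and meets
$K\cap L$ only if it meets both. An open set $G$ is an increasing union of compact
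sets, so $c_\ast(G)=c(G)$.

Let $K$ be compact, and let $(G_n)$ be a decreasing base of open neighborhoods of $K$.
If $w\in\E$, $w\ge1$ on $K$, and $\gamma>1$, then the open set $\{\gamma w>1\}$
contains some $G_n$, so that $e_{G_n}\le\gamma w$ by (\ref{hunt}). Hence
$e_{G_n}\downarrow e_K$, again by (\ref{hunt}), and $c(G_n)\downarrow c(K)$. Choquet's
theorem now shows that the outer terms in the assertion agree, and $c(A)$ lies between
them.
\end{proof}

We shall need the following domination principle. The passage from exit times to entry
times of compact sets in its proof has an analytic counterpart in
\cite[Section 2]{HN-jensen}.

\begin{lemma}\label{domination}
Let $s:=\sum_{j=1}^na_je_{A_j}$, where $a_j\in(0,\infty)$ and $A_j\in\B$, and let
$u\in\N$. If $s\le u$ on $A_1\cup\dots\cup A_n$, then $s\le u$ on $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{capacity} for Dirac measures, $s$ is the supremum of the functions
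$\sum a_je_{K_j}$ with compact $K_j\subset A_j$, and these functions also satisfy the
hypothesis. So we may assume that the sets $A_j$ are compact. Let $K$ be their union
and $x\in X\setminus K$. We have $D_K\le D_{A_j}$ for each $j$, and $X_{D_K}\in K$ on
$[D_K<\infty]$. Hence, by the strong Markov property,
\[
   s(x)=E^x\bigl((1_Ks)\circ X_{D_K}\bigr).
\]

Choose relatively compact open sets $U_m\uparrow X$ containing $x$, and put
$\sigma_m:=D_{X\setminus U_m}$ and $\sigma:=\lim\sigma_m$. On $[\sigma<\infty]$ we have
$X_{\sigma_m}\notin U_m$ and, by quasi-left continuity, $X_{\sigma_m}\to X_\sigma$
almost surely, which forces $X_\sigma=\Delta$. Consequently $\sigma>D_K$ almost surely
on $[D_K<\infty]$. On this event the time $\tau_m:=D_K\wedge\sigma_m$ therefore equals
$D_K$ for large $m$. Now $\tau_m=D_{X\setminus V}$ for $V:=U_m\setminus K$, and
$1_Ks\le u$. So Fatou's lemma and (\ref{def-nearly}) give
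\[
   s(x)\le\liminf_{m\to\infty}E^x\bigl((1_Ks)\circ X_{\tau_m}\bigr)\le u(x).\qedhere
\]
\end{proof}

\section{The bounded case}\label{sec-special}

We lower an obstacle $f$ until it is nonpositive and then raise it back in steps of size
$\delta$. At each step we add $\delta$ times the hitting probability of the set where
the obstacle is no longer covered.

\begin{proposition}\label{recursion}
Let $f$ be a real Borel function on $X$, and let $\delta>0$ and $n\in\nat$ satisfy
$f\le n\delta$. Put $s_n:=0$ and, for $k=n-1,\dots,0$,
\begin{equation}\label{def-s}
   A_k:=\{f-k\delta>s_{k+1}\},\qquad s_k:=s_{k+1}+\delta e_{A_k}.
\end{equation}
Then the sets $A_k$ are Borel subsets of $\{f>0\}$, and
\begin{equation}\label{sandwich}
   N_{f-k\delta}\le s_k\le N_{f-k\delta}+\delta,\qquad 0\le k\le n.
\end{equation}
\end{proposition}

\begin{proof}
The first claim is clear, and $s_k=\delta\sum_{k\le j<n}e_{A_j}\in\N$. For $k=n$,
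(\ref{sandwich}) is trivial. Let $k<n$ and suppose that $s_{k+1}\ge f-(k+1)\delta$. On
$A_k$ we then have $s_k=s_{k+1}+\delta\ge f-k\delta$, and on its complement
$s_k\ge s_{k+1}\ge f-k\delta$. By downward induction, this proves the first inequality
in (\ref{sandwich}).

For the second, note that
\begin{equation}\label{on-Ak}
   s_k=s_{k+1}+\delta<f-(k-1)\delta\quad\mbox{ on }A_k.
\end{equation}
For $k\ge1$ this says that $A_k\subset A_{k-1}$. So $A_k$ is the union of the sets
$A_j$, $k\le j<n$. By (\ref{on-Ak}), $s_k$ is majorized on this union by the function
$N_{f-k\delta}+\delta\in\N$. By Lemma \ref{domination}, it is so everywhere.
\end{proof}

\begin{corollary}\label{bounded}
Let $u\in\N$ be bounded and Borel measurable, let $\mu\in\M(X)$ be finite, and let
$\ve>0$. Then some $w\in\E$ satisfies $w\ge u$ and $\int w\,d\mu\le\int u\,d\mu+\ve$.
\end{corollary}

\begin{proof}
Choose $\delta>0$ with $\delta(\mu(X)+1)\le\ve$ and $n\in\nat$ with $u\le n\delta$.
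Since $N_u=u$, Proposition \ref{recursion} gives Borel sets $A_j$ with
\[
   u\le\delta\sum\nolimits_{j<n}e_{A_j}\le u+\delta.
\]
By Lemma \ref{capacity}, there are open sets $G_j\supset A_j$ with
$\int e_{G_j}\,d\mu\le\int e_{A_j}\,d\mu+1/n$. The function
$w:=\delta\sum_{j<n}e_{G_j}$ is excessive by (\ref{e-tilde}), it majorizes $u$, and
$\int w\,d\mu\le\int u\,d\mu+\delta\mu(X)+\delta$.
\end{proof}

\section{The general case}\label{sec-general}

Letting $\delta$ tend to $0$ in Proposition \ref{recursion}, we can split off a bounded
part of $N_f$.

\begin{lemma}\label{splitting}
Let $f\colon X\to(-\infty,\infty]$ be Borel measurable and $v:=N_f$.
\begin{itemize}
\item[\rm(a)] The function $v$ is Borel measurable and supermedian, and $\tilde v=v$ on
$\{f\le0\}$.
\item[\rm(b)] There is a Borel measurable $b\in\N$ such that $b\le1$, $b=1$ on
$\{f=\infty\}$, and $N_f=b+N_{f-1}$.
\end{itemize}
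\end{lemma}

\begin{proof}
For $m\in\nat$, apply Proposition \ref{recursion} to $f\wedge m$ with $\delta=1/m$ and
$n=m^2$. With the resulting sets $A_j$, which depend on $m$, put
\[
   p_m:=s_0,\qquad q_m:=s_m,\qquad r_m:=p_m-q_m=\frac1m\sum_{j=0}^{m-1}e_{A_j}.
\]
By (\ref{sandwich}), $p_m$ and $q_m$ are within $1/m$ of $N_{f\wedge m}$ and
$N_{(f\wedge m)-1}$, respectively. Hence, by (\ref{N-increasing}),
\begin{equation}\label{limits}
   p_m\le v+1/m,\qquad p_m\to v,\qquad q_m\to N_{f-1}.
\end{equation}

(a) Each $p_m$ is Borel measurable and supermedian, and so is $v$, by Fatou's lemma. The
set $\{f\le0\}$ meets none of the sets $A_j$. So (\ref{e-tilde}) and (\ref{limits}) show
that $p_m=\tilde p_m\le\tilde v+1/m$ on this set. Letting $m\to\infty$, we get
$v\le\tilde v$ there.

(b) The functions $r_m$ are Borel measurable, belong to $\N$, and are at most $1$. The
same is then true of $b:=\liminf r_m$. Taking lower limits in $p_m=r_m+q_m$, we obtain
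$N_f=b+N_{f-1}$. Finally, $q_m\le(m^2-m)\delta=m-1$, whereas $p_m\ge f\wedge m$. So
$r_m=1$ on $\{f=\infty\}$ for every $m$.
\end{proof}

\begin{theorem}\label{formula}
If $\vp\in\B^+(X)$ and $\mu\in\M(X)$ is finite, then
\[
   \int N_\vp\,d\mu=\inf\Bigl\{\int w\,d\mu\colon w\in\E,\ w\ge\vp\Bigr\}.
\]
\end{theorem}

\begin{proof}
Since $\E\subset\N$, the left side is at most the right side. For the converse, we may
assume that $\int N_\vp\,d\mu<\infty$. Let $\ve>0$ and put $v_k:=N_{\vp-k}$ for
$k=0,1,2,\dots$\,. Lemma \ref{splitting}(b), applied to $\vp-k$, gives bounded Borel
functions $b_k\in\N$ with $b_k=1$ on $\{\vp=\infty\}$ and $v_k=b_k+v_{k+1}$. Thus
\begin{equation}\label{series}
   N_\vp=b_0+\dots+b_{j-1}+v_j,\qquad j\in\nat.
\end{equation}
In particular $\sum_k\int b_k\,d\mu<\infty$, and we fix $n\in\nat$ with
$\sum_{k\ge n}\int b_k\,d\mu\le\ve$. By Corollary \ref{bounded}, there are $w_k\in\E$
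with $w_k\ge b_k$ and $\int w_k\,d\mu\le\int b_k\,d\mu+2^{-k}\ve$. Define
\[
   w:=\tilde v_n+\sum\nolimits_{k\ge0}w_k\in\E.
\]
By (\ref{series}) with $j=n$,
\[
   \int w\,d\mu\le\int v_n\,d\mu+\sum_{k\ge0}\int b_k\,d\mu+2\ve
   \le\int N_\vp\,d\mu+3\ve.
\]

It remains to show that $w(x)\ge\vp(x)$ for every $x\in X$. If $\vp(x)=\infty$, then
$w_k(x)\ge1$ for all $k$, so $w(x)=\infty$. Otherwise, choose an integer $j\ge n$ with
$\vp(x)\le j$. By Lemma \ref{splitting}(a), applied to $\vp-j$, and since $v_j\le v_n$,
we have $v_j(x)=\tilde v_j(x)\le\tilde v_n(x)$. So (\ref{series}) yields
$\vp(x)\le N_\vp(x)\le w(x)$.
\end{proof}

\begin{example}
The term $\tilde v_n$ cannot be omitted. Consider Brownian motion on $\real^3$ and
$\vp(x):=1/|x|$. For $a>k$, Lemma \ref{domination} gives
$v_k\ge(a-k)e_{\{\vp\ge a\}}=(a-k)\min(1,\vp/a)$. Letting $a\to\infty$, we see that
$v_k=\vp$ for all $k$. So every $b_k$ vanishes outside the origin.
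\end{example}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

For Dirac measures, Theorem \ref{formula} states that $R_\vp=N_\vp$ for every
$\vp\in\B^+(X)$. This is the last assertion of Theorem \ref{main}.

(3)\,$\Rightarrow$\,(2): Take Dirac measures, $A=X$ and $w_0=\infty$.

(2)\,$\Rightarrow$\,(1): The set $\N$ contains $\E$ and is closed under infima.

(1)\,$\Rightarrow$\,(3): We reduce to finite measures as in \cite[Remark 1.2]{HN}. Let
$\mu$, $A$ and $w_0$ be as in (3), and let $\ve>0$. By dominated convergence, there is a
compact set $L$ such that $B:=A\cup L$ satisfies $\int_{X\setminus B}w_0\,d\mu\le\ve$.
The measure $1_B\mu$ is finite and $N_u=u$. So Theorem \ref{formula} provides $w\in\E$
with $w\ge u$ and $\int_Bw\,d\mu\le\int_Bu\,d\mu+\ve$. Then $w\wedge w_0$ is an excessive
majorant of $u$, and
\[
   \int w\wedge w_0\,d\mu\le\int_Bw\,d\mu+\int_{X\setminus B}w_0\,d\mu
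   \le\int u\,d\mu+2\ve.
\]
The reverse inequality in (3) is obvious, and the proof is complete.\qed

\begin{remark}
The proof also gives a description of $\N$. By Proposition \ref{recursion} and the
stability of $\N$ under lower limits, a bounded function in $\B^+(X)$ is nearly
hyperharmonic if and only if it is a uniform limit of finite sums $\delta\sum_je_{A_j}$
with $\delta>0$ and $A_j\in\B$.
\end{remark}

\end{document}
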